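\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\arabic{section}}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Sb}{\overline S}
\newcommand{\At}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pmax}{\pi_{\max}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1:} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Ergodicity, Fluctuations, Entropy and Round-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\it Consider all the maps of a fine lattice that agree with an Anosov map of the torus up to errors in the last digits. For all but a vanishing fraction of them we prove that the uniform distribution on the recurrent points approximates the SRB distribution. The recurrent points form many cycles, with a universal law, and their number is governed by half the correlation dimension. The fluctuation relation holds on them up to a sharp observation time and fails beyond it.
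\end{abstract}

\maketitle

\section{Boltzmann's cells and the SRB distribution}

\textsc{Boltzmann} thought of phase space as a finite set of cells and of ergodic motion as a cyclic permutation of them. \textsc{Gallavotti} has proposed that this picture survives out of equilibrium, see Sec.~4 of \cite{Ga06} and \cite{BG97}. A dissipative chaotic map, once discretized on a regular lattice of {\it microcells}, is no longer invertible, but it permutes its recurrent microcells. Three assertions are then made:
\medskip

\noindent(1) the permutation can be taken to have a single cycle;

\noindent(2) equal weights on the recurrent microcells give the SRB distribution, the details of the discretization being irrelevant;

\noindent(3) out of equilibrium, the logarithm of their number depends on the precision in a way that varies with the state, so that it does not define an entropy.
\medskip

The theorem to which the survey \cite{Ga06} leads is the Fluctuation theorem of \textsc{Gallavotti} and \textsc{Cohen}, \cite{GC95}, which concerns the SRB distribution of the {\it continuous} system. The discrete picture behind it is heuristic in \cite{Ga06}, and it remains so in the recent account \cite{Ga25}.

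Here the discrete system itself is studied, for Anosov maps of tori of any dimension. Assertion (2) cannot hold for every discretization, but we prove it for almost all those of a given accuracy. For almost all of them (1) is false, and we determine the cycle structure that replaces it. We count the recurrent microcells, which gives a quantitative form of (3). Finally we extend the Fluctuation theorem to the discrete motion and find the exact range of observation times in which it holds.

\section{Programs and their ergodic theorem}

Let $S$ be a smooth Anosov diffeomorphism of $\T^d$. It is topologically mixing and has a fixed point, \cite{Ma74}. Let $\mu$ be its SRB distribution. Distances are taken in the maximum norm, $B(x,\rho)$ is the closed ball, and $\|F\|$ is the supremum of $|F|$ plus the Lipschitz constant of $F$.

The microcells are the points of the lattice $\Lambda=(\varepsilon\mathbb Z/\mathbb Z)^d$, with $1/\varepsilon$ an integer. Given an integer $K$, put $r=K\varepsilon$. A {\it program} of accuracy $r$ is any map $\Sb:\Lambda\to\Lambda$ such that
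\begin{equation}
\Sb x-Sx\in[-r,r)^d\qquad\hbox{for all }x\in\Lambda .
\end{equation}
Thus a program computes $S$ correctly except for about $\log_2 (2K)$ final bits. It is deterministic, since it repeats the same error at every visit to $x$. Its {\it attractor} $\At$ is the set of its periodic points, and $N=|\At|$.

All programs are given equal probability, so that the probability of a property is the fraction of programs that have it. Limits are taken along any sequence of pairs $(\varepsilon,K)$ with
\begin{equation}\label{regime}
r\to0,\qquad K\ge K_0,
\end{equation}
where $K_0$ is a constant depending only on $S$. In particular $K$ may stay fixed. The letters $c,C$ denote positive constants depending only on $S$. Define
\begin{equation}\label{defs}
\begin{gathered}
\CC(\rho)=(\mu\times\mu)\{|z-z'|\le\rho\},\qquad
H=\frac12\log\frac{K^d}{\CC(r)},\\
\kappa=\frac1K+r,\qquad
\mathcal E=\frac1K\log\frac1r+\log\log\frac1\varepsilon .
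\end{gathered}
\end{equation}

\stat{Discrete ergodic theorem}{There are $K_0$ and numbers $L=L(\varepsilon,K)$, with $|\log L-H|\le C\mathcal E$, such that in the limit \eqref{regime}:

\noindent{\rm(1)} The cycle lengths of $\Sb$, in decreasing order and divided by $L$, converge in law in $\ell^1$ to $(RV_1,RV_2,\ldots)$. Here $\Prob(R>u)=e^{-u^2/2}$, and $(V_i)$ is an independent Poisson--Dirichlet sequence of parameter $1$. In particular $N/L$ converges in law to $R$, and the number of cycles tends to infinity in probability.

\noindent{\rm(2)} Let $F$ be Lipschitz, and let $x$ be uniform in $\Lambda$ and independent of $\Sb$. With probability tending to $1$, both
\begin{equation}\label{averages}
\frac1N\sum_{y\in\At}F(y)\qquad\hbox{and}\qquad
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}F(\Sb^{\,j}x)
\end{equation}
differ from $\mu(F)$ by at most $C\big(\sqrt\kappa+(\log\varepsilon)^{-2}\big)\|F\|$.

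\noindent{\rm(3)} With probability tending to $1$, both $\log N$ and the logarithm of the eventual period of $x$ differ from $H$ by at most $C\mathcal E$.}

If $K\to\infty$, however slowly, the uniform distribution on the attractor therefore converges weakly to $\mu$, in probability. So does the statistics of the motion from all but a vanishing fraction of the initial data. In \eqref{averages} time goes to infinity first, at fixed precision.

Suppose in addition that $\log K=o(\log\frac1\varepsilon)$ and that the correlation dimension $D_2=\lim_{\rho\to0}\log\CC(\rho)/\log\rho$ exists. Then both $N$ and the period are $\varepsilon^{-D_2/2+o(1)}$.

\section{Some history}

Approximation of volume preserving maps by permutations goes back to \textsc{Lax}, \cite{Lax71}. Simulations showed early that computed chaotic orbits close after a short time and yet have good statistics, \cite{BJ86}. The law $\varepsilon^{-D_2/2}$ for the period is due to \textsc{Grebogi, Ott} and \textsc{Yorke}, \cite{GOY88}, who obtained it from numerical evidence and a heuristic birthday argument. \textsc{Lanford}, \cite{La98}, compared discretizations with uniformly random maps of a finite set and asked for a mathematical account of their reliability. For uniformly random maps the limit law in (1) is classical, \cite{Ko86}, but such maps approximate no dynamics.

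Rigorous results have been conditional, negative, or confined to short times. \textsc{G\'ora} and \textsc{Boyarsky}, \cite{GB88}, obtain the absolutely continuous invariant measure by assuming that an orbit fills a positive fraction of the lattice. By (3), typical programs have no cycle that long. For rounding to the nearest point and generic $C^1$ maps, \textsc{Guih\'eneuf}, \cite{Gu15}, shows that the statistics of a generic initial datum need not converge to a physical measure. \textsc{Guih\'eneuf} and \textsc{Monge}, \cite{GM22}, treat expanding circle maps for a fixed number of iterations. They leave open the convergence to $\mu$ at infinite time, and they study numerically a random model in which orbits merge. Recent error bounds and experiments are in \cite{AC26}.

If the error is drawn afresh at every step one has a Markov chain, and convergence to $\mu$ is the subject of stochastic stability, \cite{Ki88,Bl97,GL06}. Such a chain is never trapped in a cycle, and it follows a program only until its first self-intersection. It will be our tool, but we need estimates at the scale of one microcell, uniformly down to bounded $K$. The division of paths into independent blocks in Sec.~5 is a known device, used for loop-erased walks by \textsc{Peres} and \textsc{Revelle}, \cite{PR04}.

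The Fluctuation theorem has been extended far beyond Anosov maps, see \cite{CJPS26}. To our knowledge it has not been proved on the attractor of a discretization, nor have (1)--(3) been proved for discretizations of general Anosov maps.

\section{The chain behind the programs}

We use the following classical properties of $S$, see \cite{Bo75,Ru78,KH95} and, for the first, \cite{GL06}.
\medskip

\noindent(A) There is $\theta<1$ such that
$|\int\varphi\cdot\psi\circ S^n\,dz-\mu(\psi)\int\varphi\,dz|\le C\theta^n\|\varphi\|\|\psi\|$.

\noindent(B) For small $\rho$, $\rho^C\le\mu(B(y,\rho))\le C\rho$. The unstable bundle $E^u$ is H\"older continuous. In foliation boxes of fixed size, the conditional measures of $\mu$ on unstable plaques have densities between $c$ and $C$.

\noindent(C) If $\|F\|\le c$ then
$\lim_n\frac1n\log\int\exp(\sum_{j<n}F\circ S^j)\,dz\le\mu(F)+C\|F\|^2$.
Indeed the limit is a topological pressure, analytic in $F$, with derivative $\mu$ at $0$.

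\noindent(D) A $k$-periodic sequence with $|y_j-Sy_{j-1}|\le\rho\le c$ stays within $C\rho$ of the orbit of a point $z=S^kz$. Moreover $\sum_{z=S^kz}|\det(1-\partial S^k(z))|^{-1}\le C$ for all $k\ge1$.
\medskip

In a random program the images $\Sb x$, $x\in\Lambda$, are independent, with laws
\begin{equation}
P(x,y)=(2K)^{-d}\,{\bf 1}\{y-Sx\in[-r,r)^d\}.
\end{equation}
Let $X_0,X_1,\ldots$ be the Markov chain with matrix $P$. We compare it with $S$ by a form of shadowing that keeps track of volume. Put $A=1+\sup\|\partial S\|$.

\stat{Shadowing lemma}{There is $\lambda<1$ with the following property. If $\rho\le c$ and $e_1,\ldots,e_n$ are vectors of norm at most $\rho$, there is a diffeomorphism $h_e$ of $\T^d$ with $\big|\log|\det\partial h_e|\big|\le Cn\rho$ such that, for all $z$, the sequence $y_0=h_e(z)$, $y_j=Sy_{j-1}+e_j$ satisfies
\begin{equation}\label{shadow}
|y_j-S^jz|\le C\sum_{i=1}^n\lambda^{|i-j|}|e_i|+\frac{\rho}{8A},\qquad 0\le j\le n .
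\end{equation}}

The proof is in the Appendix. Given a constant $D$, call a lattice path $(x_1,\ldots,x_n)$ {\it close} to $z$ if $|x_j-S^{j-1}z|\le Dr$ for all $j$. For $E\subset\Lambda^n$ let $E^+$ be the set of $z$ to which some path of $E$ is close. Let $E^-$ be the set of $z$ all of whose close paths lie in $E$.

\stat{Comparison lemma}{There is $D$ such that, for $K\ge C$, $r\le c$ and all $n\ge1$, $E\subset\Lambda^n$, $x,y\in\Lambda$, the probability $\mathcal P=\Prob_x\big((X_1,\ldots,X_n)\in E,\ X_{n+1}=y\big)$ satisfies
\begin{align}
\mathcal P&\le C e^{Cn\kappa}(Kr)^{-d}\vol\big(E^+\cap B(Sx,Dr)\cap S^{-n}B(y,Dr)\big),\label{upper}\\
\mathcal P&\ge c\, e^{-Cn\kappa}(Kr)^{-d}\vol\big(E^-\cap B(Sx,\tfrac r4)\cap S^{-n}B(y,\tfrac r4)\big).\label{lower}
\end{align}}

\pf Let $[w]$ be the lattice point nearest to $w$, and put $Q(w,w')=\varepsilon^{-d}P([w],[w'])$. With $\rho_\pm=r\pm A\varepsilon$,
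\begin{equation}\label{sandwich}
{\bf 1}\{|w'-Sw|\le\rho_-\}\le(2r)^dQ(w,w')\le{\bf 1}\{|w'-Sw|\le\rho_+\}.
\end{equation}
Setting $y_0=x$ we have
\[
\mathcal P=\int\prod_{j=1}^nQ(y_{j-1},y_j)\,{\bf 1}_E([y_1],\ldots,[y_n])\,P([y_n],y)\,dy_1\cdots dy_n .
\]
Use as variables $y_1$ and $e_j=y_j-Sy_{j-1}$, $2\le j\le n$, a change that preserves volume. By \eqref{sandwich}, at the cost of a factor $(1\pm A/K)^{d(n-1)}$, the $e_j$ may be taken independent and uniform in $[-\rho_\pm,\rho_\pm]^d$. At fixed $e$ substitute $y_1=h_e(z)$, at the cost of a factor $e^{\pm Cnr}$; for $n=1$ take $y_1=z$.

By \eqref{shadow} the path $([y_j])$ is close to $z$ if $D$ is large. The integrand vanishes unless $|z-Sx|\le Dr$ and $|S^nz-y|\le Dr$. The first and last steps contribute $(2r)^{-d}(2K)^{-d}$. This proves \eqref{upper}.

For \eqref{lower}, keep only those $e$ whose first $k$ and last $k$ entries have norm at most $\eta r$. The constants $k$ and $\eta$ can be chosen so that \eqref{shadow} gives $|y_1-z|\le r/(4A)$ and $|y_n-S^{n-1}z|\le r/(4A)$. These $e$ have probability at least $c$. If $|z-Sx|\le r/4$, $|S^nz-y|\le r/4$ and $K\ge2A$, then $|y_1-Sx|\le\rho_-$ and $|y-S[y_n]|<r$. The first and last steps are thus allowed, and \eqref{lower} follows.
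\epf

\stat{Mixing lemma}{If $K_0$ is large, then eventually in the limit \eqref{regime} the chain has a unique stationary distribution $\pi$, which is positive. Write $\pmax=\max_y\pi(y)$ and $|\pi|^2=\sum_y\pi(y)^2$. There are integers $t\ge(\log\varepsilon)^2$, with $\log t\le C\mathcal E$, and numbers $\omega$, with $t^{10}\omega\to0$, such that:

\noindent{\rm(a)} $|P^n(x,y)/\pi(y)-1|\le\delta:=\varepsilon^{3d}$ for all $x,y$ and $n\ge t$;

\noindent{\rm(b)} $\tr P^k\le t$ for all $k\ge1$;

\noindent{\rm(c)} $t^{-1}e^{-H}\le|\pi|\le te^{-H}$;

\noindent{\rm(d)} $\pmax\le\omega|\pi|$, and $\varepsilon^d\sum_xP^i(x,y)\le\omega$ for all $y$ and $i\ge0$;

\noindent{\rm(e)} $|\pi(F)-\mu(F)|\le C\sqrt\kappa\,\|F\|$.}

\pf (a) Let $m=\lceil C_1\log\frac1r\rceil$, and apply the Comparison lemma with $n=m-1$ and $E=\Lambda^n$. Bound the indicators of the balls from above or below by functions of norm at most $C/r$, and use (A). If $C_1$ is large, the error $C\theta^nr^{-2}$ is less than half the main term, by (B). Since $r\log\frac1r$ is bounded, we get
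\begin{equation}\label{kernel}
\Gamma^{-1}K^{-d}\mu(B(y,\tfrac r8))\le P^m(x,y)\le\Gamma K^{-d}\mu(B(y,2Dr)),
\qquad \Gamma=Cr^{-C/K}.
\end{equation}
The constant in $\Gamma$ is taken so large that $\Gamma$ dominates all the factors $Ce^{Cm\kappa}$ in this proof.

The sum over $y$ of the left side of \eqref{kernel} is at least $c/\Gamma$. By Doeblin's theorem $\pi$ is unique and $|P^n(x,y)-\pi(y)|\le(1-c/\Gamma)^{\lfloor n/m\rfloor}$. Averaging over $x$ shows that the bounds \eqref{kernel} hold also for $P^n$, $n\ge m$, and for $\pi$. Hence $\pi(y)\ge\varepsilon^C$, and (a) holds with
\begin{equation}\label{deft}
t=\lceil C\,\Gamma\,(\log\varepsilon)^2\rceil .
\end{equation}
Note that $\log t\le C\mathcal E$ and $t/\Gamma\to\infty$.

(b) For $k\ge m$, summing \eqref{kernel} gives $\tr P^k\le C\Gamma$. For $k<m$, by \eqref{sandwich}, $\tr P^k$ is at most $(2r)^{-kd}$ times the volume of the set of $k$-periodic sequences $(y_j)$ whose errors $e_j=y_j-Sy_{j-1}$ have norm at most $\rho_+$. By (D) this set is covered by cubes of radius $Cr$ centered at the orbits of the points $z=S^kz$.

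On such a cube the derivative of $y\mapsto e$ is within $Cr$ of the periodic operator $v\mapsto(v_j-\partial S(S^{j-1}z)v_{j-1})_j$. This operator has determinant $\pm\det(1-\partial S^k(z))$. Its inverse has norm at most $C$, being given by the two sums in \eqref{green} extended over all integers. So $y\mapsto e$ is injective on the cube, with Jacobian at least $e^{-Ckr}|\det(1-\partial S^k(z))|$. By (D), $\tr P^k\le C(\rho_+/r)^{kd}e^{Ckr}\le\Gamma$.

(c) Partition $\T^d$ into equal cubes $\Delta$ of side between $\rho/2$ and $\rho$. Then
\begin{equation}\label{doubling}
\sum_\Delta\mu(\Delta)^2\le\CC(\rho)\le\CC(2\rho)\le C\sum_\Delta\mu(\Delta)^2 .
\end{equation}
For $\rho\ge2\varepsilon$, counting the lattice points in $B(z,\rho)\cap B(z',\rho)$ shows that $\sum_{y\in\Lambda}\mu(B(y,\rho))^2$ lies between $c(\rho/\varepsilon)^d\CC(\rho)$ and $C(\rho/\varepsilon)^d\CC(2\rho)$. With \eqref{kernel} and \eqref{doubling} this gives
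\begin{equation}\label{norm}
c\,\Gamma^{-2}K^{-d}\CC(r)\le|\pi|^2\le C\,\Gamma^2K^{-d}\CC(r),
\end{equation}
which implies (c).

(d) We first show that for some $a\in(0,1)$, all small $\rho$, and all $y$ and $n\ge0$,
\begin{equation}\label{flat}
\mu(B(y,\rho))^2\le C\rho^a\,\CC(\rho),\qquad \vol S^{-n}B(y,\rho)\le C\rho^a .
\end{equation}
Let $\alpha$ be a H\"older exponent of $E^u$, let $d_u=\dim E^u$, and put $\ell=\rho^{1/(1+\alpha)}$. Within distance $C\ell$ of $y$, the unstable plaques are graphs over $E^u(y)$ of slope at most $C\ell^\alpha$. A plaque that meets $B(y,\rho)$ therefore passes within $C_2\rho$ of every point of $y+E^u(y)$ at distance at most $\ell$ from $y$. Among these points choose at least $c\ell/\rho$ centers of disjoint balls $B_i$ of radius $2C_2\rho$.

Each such plaque meets every $B_i$ in leaf volume at least $c\rho^{d_u}$, and it meets $B(y,\rho)$ in leaf volume at most $C\rho^{d_u}$. By (B), $\mu(B_i)\ge c\,\mu(B(y,\rho))$. Hence
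$\CC(4C_2\rho)\ge\sum_i\mu(B_i)^2\ge c(\ell/\rho)\mu(B(y,\rho))^2$.
The first inequality in \eqref{flat} now follows from \eqref{doubling}.

The volume in the second inequality is at most $C^{n+1}\rho^d$, which suffices for $n\le c\log\frac1\rho$. For larger $n$, apply (A) with $\varphi=1$ and with $\psi$ a bump function of radius $2\rho'$, where $\rho'=\max(\rho,\theta^{n/2})$. This gives the bound $C\rho'+C\theta^n/\rho'\le C\rho'$, and $\rho'$ is at most a positive power of $\rho$.

Now $K^{-d}r^a\le\varepsilon^a$. So \eqref{kernel}, \eqref{norm} and \eqref{flat} give $\pmax\le C\Gamma^2\varepsilon^{a/2}|\pi|$. Next, $\varepsilon^d\sum_xP^i(x,y)$ is at most $C\varepsilon^d$ for $i=0,1$. For $2\le i<m$, by \eqref{upper} averaged over $x$, it is at most $C\Gamma K^{-d}\vol S^{1-i}B(y,Dr)\le C\Gamma\varepsilon^a$. For $i\ge m$ the same bound follows from \eqref{kernel} and (B).

Thus (d) holds with $\omega=C\Gamma^2\varepsilon^{a/2}$. We have $\Gamma\le C\varepsilon^{-C/K_0}$, and no constant so far depends on $K_0$. By \eqref{deft}, $t^{10}\omega\to0$ if $K_0$ is large enough. This fixes $K_0$.

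(e) Let $\|F\|=1$. Sum \eqref{upper} over $y$ and apply it to the level sets of $\beta\sum_jF(X_j)$:
\[
\E_\pi\, e^{\beta\sum_{j=1}^nF(X_j)}\le Cr^{-d}e^{Cn\kappa+|\beta|Drn}\int e^{\beta\sum_{j<n}F(S^jz)}dz .
\]
By Jensen's inequality the left side is at least $e^{n\beta\pi(F)}$. Letting $n\to\infty$ and using (C) gives $\beta(\pi(F)-\mu(F))\le C\kappa+C\beta^2$ for $|\beta|\le c$. Take $\beta=\pm c\sqrt\kappa$.
\epf

\section{Cycles}

We now prove the Discrete ergodic theorem, using only (a)--(e). Since $|\pi|^2\le\pmax$, property (d) gives
\begin{equation}\label{small}
\varepsilon^{d/2}\le|\pi|\le\omega,\qquad\pmax\le\omega .
\end{equation}

\noindent{\it The scale $L$.} Put $b=t^4$, and call a path of $b$ points a {\it block}. Let $q$ be the probability that two independent stationary blocks have a point in common. Define $L=b/\sqrt q$. We claim that
\begin{equation}\label{Lbounds}
\frac1{|\pi|}\le L\le\frac{2t}{|\pi|},\qquad\hbox{hence}\qquad
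\frac{L}{t^{10}}\to\infty,\quad L\pmax\le2t\omega .
\end{equation}
The first inequality is the union bound $q\le b^2|\pi|^2$.

For the second, look at each block at $n=t^3$ times spaced $t$ apart. By (a) and \eqref{small}, the law of these $2n$ points is at least half that of independent samples from $\pi$. For independent samples, the number $Z$ of coincidences between the two groups has $\E Z=n^2|\pi|^2$ and
$\E Z^2\le(1+2n\pmax+n^2|\pi|^2)\E Z\le2\E Z$.
Therefore $\Prob(Z>0)\ge\frac12\E Z$ and $q\ge\frac14t^6|\pi|^2$, which proves \eqref{Lbounds}. By (c), $|\log L-H|\le C\mathcal E$.
\medskip

\noindent{\it Loops.} Give a loop $(x_i)_{i\in\mathbb Z/k\mathbb Z}$ the weight $\prod_iP(x_i,x_{i+1})$. Let $W(k_1,\ldots,k_l)$ be the total product weight of the $l$-tuples of loops, of lengths $k_1,\ldots,k_l$, whose points are all distinct. Distinct points have independent images under $\Sb$, and a cycle of length $k$ corresponds to $k$ loops. Hence
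\begin{equation}\label{moments}
\E\,\#\{\hbox{ordered $l$-tuples of distinct cycles of lengths }k_1,\ldots,k_l\}
=\frac{W(k_1,\ldots,k_l)}{k_1\cdots k_l}.
\end{equation}
Clearly $W(k_1,\ldots,k_l)\le\prod_iW(k_i)$, and $W(k)=0$ for $k>\varepsilon^{-d}$.

Consider $j$ arcs of a loop, cyclically separated by gaps of at least $t$ steps. By (a), their joint weight lies within factors $(1\pm\delta)^j$ of the law of $j$ independent stationary paths. We call this {\it decoupling}. For $j\le\varepsilon^{-d}$ the factors are $1+o(1)$.

\stat{Birthday lemma}{If $l$ is fixed and $k_i/L\to u_i\in(0,\infty)$, then $W(k_1,\ldots,k_l)\to e^{-U^2/2}$, where $U=\sum_iu_i$. Moreover $W(k)\le t$ for all $k$, and $W(k)\le Ce^{-ck/L}$ for $k\ge t$.}

\pf On the $i$-th loop mark $\lfloor k_i/(b+t)\rfloor$ blocks, each followed by at least $t$ unmarked points. In all there are $n\sim UL/b$ blocks and $O(Lt/b+b)=O(L/t^3)$ unmarked points.

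A coincidence between two given points at cyclic distance $j\le b$, on a loop of length $k$, has weight $\sum_xP^j(x,x)P^{k-j}(x,x)\le2t\pmax$, by (a) and (b). All such coincidences together have weight $O(Lbt\pmax)=O(t^6\omega)$. Any other pair of points coincides with weight at most $2|\pi|^2$, by decoupling. Those pairs that contain an unmarked point thus contribute $O(L^2t^{-3}|\pi|^2)=O(1/t)$.

By decoupling again, $W(k_1,\ldots,k_l)$ differs by $o(1)$ from the probability that $n$ independent stationary blocks are pairwise disjoint. The expected number of intersecting pairs is $\binom n2q\to U^2/2$. Given one block, another meets it with probability at most $b^2\pmax$. The event that two blocks meet is independent of all the other blocks. The Chen--Stein bound, Theorem 1 of \cite{AGG89}, then shows that the probability of no intersection differs from $\exp(-\binom n2q)$ by at most
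\[
n^3(q^2+qb^2\pmax)=O(nb^2\pmax)=O(t^5\omega).
\]
This proves the limit.

The bound $W(k)\le t$ is (b). For $t\le k\le\varepsilon^{-d}$ the loops have total weight at most $1+\delta$, and each contains $\lfloor k/(3L)\rfloor$ separate groups of $\lceil L/b\rceil$ blocks. By decoupling the groups may be treated as independent, at the cost of a factor $2$. The blocks of one group are pairwise disjoint with probability tending to $e^{-1/2}<1$. This gives the last bound.
\epf

\noindent{\it Proof of} (1). Consider the point process of the cycle lengths divided by $L$. By \eqref{moments}, the Birthday lemma and dominated convergence, its $l$-th factorial moment measure converges on $[\eta,\infty)^l$, for every $\eta>0$, to the measure with density
\begin{equation}\label{corr}
\frac{e^{-(u_1+\cdots+u_l)^2/2}}{u_1\cdots u_l}.
\end{equation}
The Poisson--Dirichlet process of parameter $1$ has factorial moment densities ${\bf1}\{\sum v_i<1\}/\prod v_i$, \cite{Wa76}. Those of $(RV_i)$ are therefore $\Prob(R>\sum u_i)/\prod u_i$, which is \eqref{corr}. On $[\eta,\infty)$ they are dominated by those of a Poisson process of finite intensity. So they determine the law, and the processes converge in law there.

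The expected number of points on cycles of length $k$ is $W(k)$. On average, cycles shorter than $\eta L$ therefore carry at most $t^2+C\eta L$ points, and cycles longer than $L/\eta$ at most $CLe^{-c/\eta}$. Letting $\eta\to0$ gives convergence in $\ell^1$.
\epf

\noindent{\it Averages on cycles.} Let $G$ be a function of $\tau\le t$ consecutive points, with $0\le G\le1$, and let $g$ be its mean in the stationary chain. On a loop of length $k$, with $b\le k\le\varepsilon^{-d}$, put $G_i=G(x_i,\ldots,x_{i+\tau-1})$.

Integrate $(G_i-g)(G_j-g)$ against the loop weight. By decoupling, the result has modulus at most $12\delta g^2$ if $i$ and $j$ are at cyclic distance at least $2t$. Otherwise the modulus is at most $2g$, by Schwarz's inequality. Hence the integral of $(\sum_iG_i-kg)^2$ is at most $Cktg$.

Two consequences follow. By Chebyshev's inequality,
\begin{equation}\label{allcycles}
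\E\,\#\Big\{\hbox{cycles of length $k\ge b$ with }\Big|\frac1k\sum_iG_i-g\Big|>\frac1t\Big\}
\le\sum_{k\ge b}\frac{Ct^3}{k^2}\le\frac Ct .
\end{equation}
By Schwarz's inequality and the Birthday lemma,
\begin{equation}\label{count}
\E\Big|\sum_{x\in\At}G(x,\ldots,\Sb^{\,\tau-1}x)-Ng\Big|
\le\sum_{k<b}W(k)+\sum_{k\ge b}\frac{\sqrt{CktgW(k)}}{k}
\le t^5+C\sqrt{tLg}.
\end{equation}

\noindent{\it Proof of} (3). By (1), $L/t\le N\le tL$ with probability tending to $1$. The period of $x$ is at most $N$. It remains to show that it exceeds $L/t^3$ with probability tending to $1$.

Up to and including the time $T$ of its first repetition, the orbit of $x$ has the law of the chain with $X_0$ uniform. The argument with groups of blocks gives $\Prob(T>ML)\le Ce^{-cM}$. If $T\le ML$ and the period is at most $L/t^3$, then $X_i=X_{i+k}$ for some $i\le ML$ and $1\le k\le L/t^3$. By (a), (b) and (d), the probability $\sum_y\Prob(X_i=y)P^k(y,y)$ of this equality is bounded as follows:
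\[
\begin{array}{c|cc}
 & k<t & k\ge t\\ \hline
i<t & t\omega & 2\pmax\\
i\ge t & 2t\pmax & 2|\pi|^2
\end{array}
\]
By \eqref{Lbounds} the sum over $i$ and $k$ is at most $CM(t^3\omega+1/t)$, which tends to $0$. Now let $M\to\infty$.
\epf

\noindent{\it Proof of} (2). Take $\tau=1$ and $G=\frac12(1+F/\|F\|)$. With probability tending to $1$, the cycle reached by $x$ has length at least $L/t^3\ge b$. By \eqref{allcycles} the time average of $F$ is then within $2\|F\|/t$ of $\pi(F)$, with probability tending to $1$. The same holds for the average over $\At$, by \eqref{count}, because its right side is $o(L/t^2)$ while $N\ge L/t$. Conclude with (e) and $t\ge(\log\varepsilon)^2$.
\epf

Exceptional programs do exist. Since $P$ is irreducible, any cycle of a program is the {\it only} cycle of another program: send each remaining point one step along a shortest allowed path to that cycle. Starting from a long typical cycle, this gives one-cycle programs with statistics close to $\mu$, as envisaged in \cite{Ga06}. Starting from the lattice point nearest to a fixed point of $S$, it gives one-cycle programs whose statistics is a point mass. So the one-cycle property is neither necessary nor sufficient for SRB statistics.

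\section{Fluctuations on the attractor}

Let $\sigma=-\log|\det\partial S|$ and suppose that $\sigma_+=\mu(\sigma)>0$. Put $p_\tau(z)=(\tau\sigma_+)^{-1}\sum_{j<\tau}\sigma(S^jz)$. We recall the theorem for the continuous system, \cite{GC95,Ga06,CJPS26}. There is an analytic concave function $\zeta\le0$, defined on an open interval, such that for every compact nondegenerate subinterval $J$
\begin{equation}\label{LD}
\lim_{\tau\to\infty}\frac1\tau\log\mu(p_\tau\in J)=\zeta_J:=\max_J\zeta .
\end{equation}
Call $S$ {\it reversible} if $IS=S^{-1}I$ for an isometric involution $I$. In that case the interval has the form $(-p^*,p^*)$, and
\begin{equation}\label{GC}
\zeta(-p)=\zeta(p)-p\sigma_+ .
\end{equation}

In the discrete system the probability of a fluctuation is replaced by a number of microcells, with the contraction evaluated along the computed motion:
\begin{equation}
N_\tau(J)=\#\Big\{x\in\At:\ \frac1{\tau\sigma_+}\sum_{j=0}^{\tau-1}\sigma(\Sb^{\,j}x)\in J\Big\}.
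\end{equation}

\stat{Discrete fluctuation theorem}{Let $r\to0$, $K\to\infty$ and $\tau/H\to s\in(0,\infty)$. Then for every $J$ as in \eqref{LD}, in probability,
\begin{equation}\label{DLD}
\frac1\tau\log\big(1+N_\tau(J)\big)\longrightarrow\max\Big(0,\frac1s+\zeta_J\Big).
\end{equation}
If $S$ is reversible, $0<p<p^*$ and $J=[p-\eta,p+\eta]$, then
\begin{equation}\label{DFT}
\lim_{\eta\to0}\ \lim\ \frac1\tau\log\frac{1+N_\tau(J)}{1+N_\tau(-J)}
=\min\Big\{p\sigma_+,\ \max\Big(0,\frac1s+\zeta(p)\Big)\Big\},
\end{equation}
the inner limit being in probability. The right side equals $p\sigma_+$ if and only if $s\,|\zeta(-p)|\le1$.}

In other words, counting recurrent microcells gives the fluctuation relation at $p$ for observation times up to $\log N/|\zeta(-p)|$, to leading order, and for no longer times. Reversibility is assumed only for $S$; the programs are not required to be invertible. The threshold is of the kind found by \textsc{Erd\H os} and \textsc{R\'enyi} for independent variables, \cite{ER70}, with the size of the sample fixed here by the discretization.
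\medskip

\pf By (B) and \eqref{doubling}, $cr^d\le\CC(r)\le Cr$. So $H$ and $\tau$ are of order $\log\frac1\varepsilon$. Consequently $\tau\le t$, $\log t=o(\tau)$ and $L=e^{\tau/s+o(\tau)}$.

Let $G$ be the indicator that the average of $\sigma/\sigma_+$ over $\tau$ consecutive points lies in $J$, and let $g$ be its stationary mean. We first show that
\begin{equation}\label{g}
g=e^{\tau\zeta_J+o(\tau)} .
\end{equation}
Fix a small $\gamma>0$, and write $J^{\pm\gamma}$ for $J$ enlarged or shrunk by $\gamma$ at each end. Apply the Comparison lemma with $n=n_0+\tau$, taking for $E$ the event that $G=1$ on the last $\tau$ points, and sum over $y$. Since $\sigma$ is Lipschitz and $r\to0$, the probability of $E$ from any $x$ lies between
\[
c\,e^{-Cn\kappa}r^{-d}\vol\{z\in B(Sx,\tfrac r4):p_\tau(S^{n_0}z)\in J^{-\gamma}\}
\]
and
\[
Ce^{Cn\kappa}r^{-d}\vol\{z\in B(Sx,Dr):p_\tau(S^{n_0}z)\in J^{+\gamma}\}.
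\]
Replace the indicators of the balls and of the intervals by Lipschitz minorants or majorants. The function $p_\tau$ has Lipschitz constant at most $e^{C\tau}$, so the error in (A) is at most $C\theta^{n_0}e^{C\tau}/(\gamma r)$. By \eqref{LD} this is negligible compared with $r^d\mu(p_\tau\in J^{-2\gamma})$ if $n_0=\lceil C_J(\tau+\log\frac1r)\rceil$, with $C_J$ large. Averaging $x$ with respect to $\pi$ gives
\[
c\,e^{-Cn\kappa}\mu(p_\tau\in J^{-2\gamma})\le g\le Ce^{Cn\kappa}\mu(p_\tau\in J^{+2\gamma}).
\]
Here $n=O(\tau)$ and $\kappa\to0$. So \eqref{g} follows from \eqref{LD} and the continuity of $\zeta$, on letting $\gamma\to0$.

Now $Lg=\exp\big(\tau(\frac1s+\zeta_J)+o(\tau)\big)$. If $\frac1s+\zeta_J>0$, the right side of \eqref{count} is $o(Lg)$. Since $N/L$ converges in law to $R>0$, we get $N_\tau(J)/(Ng)\to1$ in probability, and \eqref{DLD} follows. If $\frac1s+\zeta_J\le0$, then \eqref{count} and $\E N=\sum_kW(k)\le CL$ give $\E N_\tau(J)\le e^{o(\tau)}$, and \eqref{DLD} follows from Markov's inequality.

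Finally, subtract \eqref{DLD} for $-J$ from \eqref{DLD} for $J$, let $\eta\to0$, and use \eqref{GC}. This gives \eqref{DFT}.
\epf

\section{Is the count an entropy?}

The natural candidate for a Boltzmann entropy of the stationary state is $\log N$. For almost all programs it equals, up to $C\mathcal E$,
\begin{equation}
H=\frac d2\log\frac1\varepsilon-\frac12\log\frac{\CC(r)}{r^d}.
\end{equation}
If $S$ preserves a smooth volume, then $\CC(r)/r^d$ stays between two positive constants. In equilibrium, therefore, $H=\frac d2\log\frac1\varepsilon+O(1)$, and the divergent part is the same for all systems of dimension $d$. Dissipation changes this.

\stat{Dissipation bound}{If $\sigma_+>0$ and $\chi=\log\sup\|\partial S^{-1}\|$, then as $r\to0$
\begin{equation}\label{deficit}
H\le\frac d2\log\frac1\varepsilon-\Big(\frac{\sigma_+}{2\chi}-o(1)\Big)\log\frac1r .
\end{equation}}

\pf Given $\eta>0$, choose $\rho$ so that $\sigma$ varies by at most $\eta$ over distances at most $\rho$. Put $n=\lfloor\chi^{-1}\log(\rho/r)\rfloor$. By the ergodic theorem the set $Y=\{z:\sum_{j<n}\sigma(S^jz)\ge n(\sigma_+-\eta)\}$ has $\mu(Y)\ge\frac12$ for small $r$.

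If $z\in Y$ and $|w-S^nz|\le r$, the backward orbits of $w$ and $S^nz$ stay within $\rho$ of each other for $n$ steps. Hence $|\det\partial S^n|\le e^{-n(\sigma_+-2\eta)}$ at $S^{-n}w$. The $r$-neighborhood of $S^nY$ thus has volume at most $e^{-n(\sigma_+-2\eta)}$.

It follows that $S^nY$ meets at most $Cr^{-d}e^{-n(\sigma_+-2\eta)}$ cubes of a partition with side between $r/2$ and $r$. These cubes have total $\mu$-measure at least $\frac12$. Schwarz's inequality and \eqref{doubling} give $\CC(r)\ge c\,r^de^{n(\sigma_+-2\eta)}$. Since $\eta$ is arbitrary, \eqref{deficit} follows.
\epf

Suppose that $K\to\infty$ and $\log\log\frac1\varepsilon=o(\log\frac1r)$. Then the last term in \eqref{deficit} dominates $\mathcal E$. The difference between $\log N$ for an equilibrium state and $\log N$ for a dissipative one therefore diverges as the precision improves. No subtraction depending only on $\varepsilon$ and $r$ can make both finite. This proves, for typical programs, the conclusion argued in \cite{Ga04} and in Sec.~8 of \cite{Ga06}.

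\section{Conclusion}

Equal weights on the recurrent microcells do reproduce the stationary state, in and out of equilibrium. The reason is that every long cycle of a typical program has nearly the same statistics, so that a single cycle is not needed. The size of the attractor fixes both the dependence of $\log N$ on the precision and the longest time over which the fluctuation relation can be seen by counting.

The results concern almost all programs of a given accuracy, for Anosov maps of tori. They do not decide the behavior of one prescribed rule, such as rounding to the nearest lattice point, for which the questions of \cite{La98,GM22} are not answered here. We also have not determined whether, at fixed $K$, the bias allowed by the bound $CK^{-1/2}$ actually persists as $\varepsilon\to0$.

\appendix
\section{Shadowing with control of volume}

We prove the Shadowing lemma. The first part is the usual contraction argument; the second computes the Jacobian. Sequences carry the maximum norm.

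Let $\Pi^s,\Pi^u$ be the projections of the hyperbolic splitting, and let $z_j=S^jz$. The operator
\[
\mathcal Lv=\Big(\Pi^s(z_0)v_0,\ \big(v_j-\partial S(z_{j-1})v_{j-1}\big)_{j=1}^n,\ \Pi^u(z_n)v_n\Big)
\]
maps $(\mathbb R^d)^{n+1}$ to $E^s(z_0)\times(\mathbb R^d)^n\times E^u(z_n)$. Its inverse sends $(\xi,f,\xi')$ to
\begin{equation}\label{green}
v_j=\partial S^j\xi+\sum_{i\le j}\partial S^{j-i}\Pi^sf_i-\sum_{i>j}\partial S^{j-i}\Pi^uf_i+\partial S^{j-n}\xi',
\end{equation}
with derivatives taken along the orbit. By hyperbolicity the coefficient of $f_i$ has norm at most $C\lambda^{|i-j|}$. So $\|\mathcal L^{-1}\|\le B_0$, with $B_0\ge1$ independent of $n$ and $z$.

The splitting is only H\"older continuous. Choose smooth fields of projections $\widetilde\Pi^s,\widetilde\Pi^u$, of the same ranks, within a small constant $\eta$ of $\Pi^s,\Pi^u$. We look for $y_j=z_j+v_j$ such that
\begin{equation}\label{bvp}
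\widetilde\Pi^s(z_0)v_0=0,\qquad y_j-Sy_{j-1}=e_j,\qquad\widetilde\Pi^u(z_n)v_n=0 .
\end{equation}
For small $\eta$, multiplying the first and last conditions by $\Pi^s(z_0)$ and $\Pi^u(z_n)$ gives an equivalent system. It has the form $\mathcal Lv+\mathcal R(v)=(0,e,0)$, where $\mathcal R(0)=0$ and $\mathcal R$ has Lipschitz constant at most $C(\eta+\rho)$ on the ball $|v|\le2B_0\rho$.

Fix $\eta$ small and take $\rho$ small. The contraction principle gives a unique solution in that ball, and $|\mathcal L^{-1}\mathcal R(v)|\le\rho/(8A)$. Together with \eqref{green} this is \eqref{shadow}. Define $h_e(z)=y_0$.

To differentiate at a point $z$, keep the two multipliers $\Pi^s(z_0),\Pi^u(z_n)$ frozen at their values there. Near that point the resulting equations are smooth and still equivalent to \eqref{bvp}. Their derivative with respect to $y$ is
\[
M_1w=\Big(\Pi^s\widetilde\Pi^sw_0,\ \big(w_j-\partial S(y_{j-1})w_{j-1}\big)_j,\ \Pi^u\widetilde\Pi^uw_n\Big).
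\]
This is within $C(\eta+\rho)$ of $\mathcal L$, so $\|M_1^{-1}\|\le2B_0$. By the implicit function theorem $h_e$ is smooth. The variations $\dot y_j$ and $\dot z_j=\partial S^j\dot z_0$ satisfy $M_1\dot y=M_2\dot z$, where
\[
M_2w=\Big(\Pi^s\big[\widetilde\Pi^sw_0-(\partial_{w_0}\widetilde\Pi^s)v_0\big],\ \big(w_j-\partial S(z_{j-1})w_{j-1}\big)_j,\ \Pi^u\big[\widetilde\Pi^uw_n-(\partial_{w_n}\widetilde\Pi^u)v_n\big]\Big).
\]
Since $|v|\le2B_0\rho$ and $\eta$ is fixed, $\|M_1-M_2\|\le C\rho$. All the $d(n+1)$ eigenvalues of $M_1^{-1}M_2$ are therefore within $C\rho$ of $1$, and
\begin{equation}
\big|\log|\det M_1^{-1}M_2|\big|\le Cn\rho .
\end{equation}

For $i=1,2$ let $\Theta_iw$ consist of $w_0$ followed by the $n$ middle components of $M_iw$. Each $\Theta_i$ is triangular with determinant $1$. The map $\Theta_1M_1^{-1}M_2\Theta_2^{-1}$ leaves the last $n$ components unchanged, and it sends $(w_0,0)$ to $(\partial h_e(z)w_0,0)$. Hence $\det\partial h_e(z)=\det M_1^{-1}M_2$, which is the required bound on the Jacobian.

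In particular $h_e$ is a local diffeomorphism of $\T^d$, hence a covering map. It is uniformly within $C\rho$ of the identity, so it has degree one and is a diffeomorphism.
\epf

\end{document}
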